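\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ds}{\,\frac{\mathrm{d}s}{s}}
\newcommand{\dsig}{\,\frac{\mathrm{d}\sigma}{\sigma}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textsc{Step #1.}}}

\title[Polyharmonic map flows into arbitrary targets]{An $\eps$-regularity theorem for polyharmonic map flows into arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a weak solution of the extrinsic $m$-polyharmonic map heat flow, $m\ge 2$, from a domain in $\R^n$ into an arbitrary closed manifold is smooth as soon as
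\[
 \sup_{x,t,r}\ r^{-n}\int_{t-r^{2m}}^{t}\int_{B_r(x)}|\nabla^m u|^2
\]
is small. For $m=2$ this answers a question of Hineman, Huang and Wang, who treated spheres. Unlike their theorem, ours requires nothing of the time derivative. We deduce uniqueness in this class and, for $n=2m$, uniqueness of distributional solutions with non-increasing energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rivi\`ere \cite{R07} discovered that $W^{1,2}$-solutions of the two-dimensional system
\[
 -\Delta u=\Omega\cdot\nabla u,\qquad \Omega\in L^2,
\]
are continuous when the potential $\Omega$ is antisymmetric. His proof rests on a change of gauge. With Struwe \cite{RS08} he carried it over to higher dimensions under a smallness condition in a Morrey space. Gauge methods also apply to critical points of the extrinsic polyenergy
\[
 \frac12\int|\nabla^m u|^2,\qquad u\colon D\subset\R^n\to\cN,
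\]
where $\cN\subset\R^N$ is a smooth closed submanifold. For $m=2$ the regularity theory is due to Chang, Wang and Yang \cite{CWY99} for spheres and to Wang \cite{W04} for general targets, and it was revisited by means of antisymmetric potentials in \cite{LR08,S08}. For $m\ge3$ see \cite{GS09,dLG21}.

Less is known about the gradient flow
\begin{equation}\label{eq:flow}
 \partial_t u+\Pi(u)(-\Delta)^m u=0,
\end{equation}
in which $\Pi(p)$ is the orthogonal projection onto $T_p\cN$. Solutions have been constructed in the critical dimension $n=2m$ \cite{L04,G06,W07}, for $m=2$ and $n\le8$ \cite{M09}, and for data with small mean oscillation \cite{HW11}. We are concerned with the regularity and uniqueness of a given weak solution.

Let $U\subset\R^n\times\R$ be open and let $\nabla$ be the spatial gradient. A map $u\colon U\to\cN$ with $\nabla^m u\in L^2_{loc}(U)$ is a \emph{weak solution} of \eqref{eq:flow} if
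\begin{equation}\label{eq:weak}
 \int_U\langle u,\partial_t\vp\rangle=\int_U\big\langle\nabla^m u,\nabla^m(\Pi(u)\vp)\big\rangle
 \qquad\text{for all }\vp\in C_c^\infty(U,\R^N).
\end{equation}
This is the usual notion, except that $\partial_tu\in L^2$ is not required. For $z=(x,t)$ we write $Q^-_r(z)=B_r(x)\times(t-r^{2m},t)$.

Hineman, Huang and Wang \cite[Theorem 1.1]{HHW14} proved that for $m=2$ a weak solution into a round sphere is smooth if
\[
 r^{-n}\int_{Q_r^-(z)}\big(|\nabla^2u|^2+r^4|\partial_tu|^2\big)
\]
is uniformly small. They derived uniqueness from this. Their proof uses the conservation laws of the sphere, and in \cite[Remark 1.2]{HHW14} they pose the open question whether the theorem holds for every closed target. A symmetric target and a Morrey bound on the time derivative are likewise assumed in the $\eps$-regularity theorems of \cite{HW16} for the harmonic map flow and of \cite{DHSW26} for a fractional flow.

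Our main result answers the question affirmatively. It holds for every order $m\ge2$, and the hypothesis on $\partial_tu$ turns out to be unnecessary.

\begin{theorem}\label{th:main}
Let $m\ge2$, $n\ge1$, and let $\cN\subset\R^N$ be a smooth closed submanifold. There is $\eps_0=\eps_0(m,n,\cN)>0$ with the following property.

Let $0<\eps\le\eps_0$ and let $u$ be a weak solution of \eqref{eq:flow} in $Q_R^-(z_0)$ such that
\begin{equation}\label{eq:small}
 r^{-n}\int_{Q_r^-(z)}|\nabla^mu|^2\le\eps^2
\end{equation}
whenever $Q_r^-(z)\subset Q_R^-(z_0)$. Then $u$ is smooth in $Q_R^-(z_0)$, and on $Q^-_{R/2}(z_0)$
\begin{equation}\label{eq:estimates}
 |\partial_t^j\nabla^ku|\le C_{j,k}\,R^{-2mj-k}\quad(j,k\ge0),\qquad |\nabla^mu|\le C\sqrt\eps\,R^{-m}.
\end{equation}
The constants depend only on $m$, $n$, $\cN$ and the indices shown.
\end{theorem}

Smallness cannot be replaced by finiteness, as the time-independent solution $x/|x|$ shows for $n>2m$. For a general target there is no factor tending to zero with $\eps$ in the bound for $\nabla u$, because affine maps into a flat piece of $\cN$ are solutions with $\nabla^mu=0$. For spheres, \cite{HHW14} also allows Morrey norms with an exponent $\frac32<p<2$. The question there is posed for $p=2$, and we do not consider smaller exponents.

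Our second result concerns uniqueness. Let $D$ be a smooth bounded domain in $\R^n$ or a flat torus. Maps on the torus are identified with periodic maps on $\R^n$, and then $W_0^{m,2}=W^{m,2}$. Let $T<\infty$ and $u_0\in W^{m,2}(D,\cN)$. A weak solution in $D\times(0,T)$ \emph{has data} $u_0$ if $u-u_0\in L^2(0,T;W_0^{m,2}(D))$ and $u(t)\to u_0$ in $L^2(D)$ as $t\downarrow0$.

\begin{theorem}\label{th:unique}
There is $\eps_1=\eps_1(m,D,\cN)>0$ with the following property. Let $u_1,u_2$ be weak solutions in $D\times(0,T)$ with the same data, and let $R>0$. Assume that each $u_i$
\begin{enumerate}
\item satisfies \eqref{eq:small} with $\eps=\eps_1$ for all $Q_r^-(z)\subset D\times(0,T)$ with $r\le R$;
\item lies in $L^\infty(0,T;W^{m,2}(D))$ or has $\partial_tu_i\in L^2(D\times(0,T))$.
\end{enumerate}
Then $u_1=u_2$.
\end{theorem}

This extends the case $p=2$ of \cite[Theorem 1.3]{HHW14} to all targets and orders. In the critical dimension the smallness follows from the behaviour of the energy. By \eqref{eq:weak}, a weak solution in $L^\infty(0,T;W^{m,2})$ has a representative that is weakly continuous with values in $W^{m,2}$, and we always use that one.

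\begin{corollary}[Critical dimension]\label{co:critical}
Let $n=2m$. There is $\eps_2=\eps_2(m,D,\cN)>0$ such that for any data there is at most one weak solution $u\in L^\infty(0,T;W^{m,2}(D))$ with
\[
 \limsup_{t\downarrow t_0}\int_D|\nabla^mu(t)|^2\le\int_D|\nabla^mu(t_0)|^2+\eps_2
 \qquad\text{for all }t_0\in[0,T).
\]
In particular, at most one weak solution has non-increasing energy.
\end{corollary}

For solutions with $\partial_tu\in L^2$, criteria of this type are due to Rupflin \cite{Ru11} and, for $m=2$ on domains with boundary, to \cite{HHW14}.

The difficulty in Theorem~\ref{th:main} is that \eqref{eq:small} gives no bound for $\nabla^mu$ on an individual time slice. Moreover, a gauge chosen slice by slice would have no controlled time derivative. We build the gauge in space-time instead, one scale after another, by solving an ordinary differential equation in the scale parameter. The idea of constructing a gauge scale by scale is due to Tao \cite{T01}, and a continuous version appears in \cite{ST10}, both for wave maps. Here the generator of the gauge comes from solving the backward linear flow with the antisymmetric potential as source.

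\section{Preliminaries and auxiliary results}\label{s:prelim}

Throughout, $m\ge2$ and
\[
 H=\partial_t+(-\Delta)^m,\qquad H^*=-\partial_t+(-\Delta)^m,\qquad Hu[\vp]=\int\langle u,H^*\vp\rangle .
\]
The symbol $\partial^k$ stands for any derivative $\partial_t^j\nabla^l$ with $2mj+l=k$. We sum over $I=(i_1,\dots,i_m)\in\{1,\dots,n\}^m$ and write $\partial_I=\partial_{i_1}\cdots\partial_{i_m}$. Given $I$ and $J\subset\{1,\dots,m\}$, we put $\partial_J=\prod_{a\in J}\partial_{i_a}$, so that $\partial_I=\partial_J\partial_{J^c}$. Constants in $\lesssim$ depend only on $m$, $n$, $\cN$ and the orders and exponents involved.

The cylinders $Q_r(z)=B_r(x)\times(t-r^{2m},t+r^{2m})$ are the balls of the metric $\max\{|x-x'|,|t-t'|^{1/2m}\}$. We omit the centre when it is the origin. The maximal function $M$, the space $BMO$ and H\"older continuity all refer to this metric. We set
\[
 \omega(z,r)=\fint_{Q_r(z)}\Big|u-\fint_{Q_r(z)}u\Big|,\qquad \Lambda=\sum_{l=1}^m|\nabla^lu|^{1/l}.
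\]

We use the maximal theorem, the John--Nirenberg inequality and Campanato's characterization of H\"older continuity in this metric, as well as the following standard facts; see \cite{CW77,DP65,K08,St93}.
\begin{enumerate}
\item[(F1)] (Fefferman--Stein) For $g\in L^2\cap BMO$ and $2\le b<\infty$ we have $\|g\|_{L^b}^b\lesssim[g]_{BMO}^{b-2}\|g\|_{L^2}^2$.
\item[(F2)] (Carleson) Let $\mu$ be a measure on $\R^{n+1}\times(0,\infty)$ with $\mu(Q_r(z)\times(0,r))\le c_0|Q_r|$ for all $z,r$. If $0\le f(z,s)\le\inf_{Q_s(z)}g$, then $\int f\,\mathrm d\mu\lesssim c_0\int g$.
\item[(F3)] (Marcinkiewicz) The Fourier multipliers $\xi^\alpha/(\pm i\tau+|\xi|^{2m})$ with $|\alpha|=2m$ are bounded on $L^b(\R^{n+1})$ for $1<b<\infty$.
\end{enumerate}
On time slices we use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
 \int_{B_r}|\nabla^lv|^{\frac{2m}l}\lesssim\|v\|_{L^\infty(B_r)}^{\frac{2m}l-2}\int_{B_r}\big(|\nabla^mv|^2+r^{-2m}|v|^2\big),\qquad1\le l\le m.
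\end{equation}
It shows that $\Lambda\in L^{2m}_{loc}$ for every weak solution, which justifies the product and chain rules below.

Let $\Gamma$ be the fundamental solution of $H$ supported in $\{t\ge0\}$. It is smooth away from the origin, and $\Gamma(sx,s^{2m}t)=s^{-n}\Gamma(x,t)$. Fix $\chi\in C_c^\infty(Q_1)$ equal to $1$ near the origin, put $\chi_s(x,t)=\chi(x/s,t/s^{2m})$, and define
\[
 \rho_s=\delta_0-H(\chi_s\Gamma),\qquad\gamma_s=(s\partial_s\chi_s)\Gamma .
\]
Both kernels are smooth and compactly supported in $Q_s\cap\{t\ge0\}$. They satisfy
\begin{equation}\label{eq:kernels}
 \int\rho_s=1,\qquad s\partial_s\rho_s=-H\gamma_s,\qquad|\partial^k\rho_s|\lesssim s^{-n-2m-k},\qquad|\partial^k\gamma_s|\lesssim s^{-n-k}.
\end{equation}
Since $\rho_s$ is an approximate identity, at points $z$ with $Q_R^-(z)\subset U$ we have
\begin{equation}\label{eq:rep}
 u=\rho_R*u+\int_0^RV_s\ds,\qquad V_s=\gamma_s*Hu.
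\end{equation}
The integral converges in $L^2_{loc}$ together with its spatial derivatives up to order $m$.

A \emph{monomial} is an expression $c(u)(\nabla^{l_1}u,\dots,\nabla^{l_\nu}u)$, where $1\le l_i\le m$ and $c(p)$ is multilinear and smooth in $p$. Its \emph{degree} is $\nu$ and its \emph{weight} is $l_1+\dots+l_\nu$. The geometry of $\cN$ enters our proofs only through the next lemma, a variant of the formulations in \cite{R07,LR08,dLG21}.

\begin{lemma}\label{la:structure}
Every weak solution satisfies
\begin{equation}\label{eq:structure}
 Hu[\vp]=\sum_{k=0}^{m-1}\int\langle F_k,\nabla^k\vp\rangle,\qquad F_0=\Omega^I\partial_Iu+S,
\end{equation}
where the matrices $\Omega^I$ are antisymmetric. Here $\Omega$, $F_k$ and $S$ are finite sums of monomials. Those of $\Omega$ have weight $m$. Those of $F_k$ have weight $2m-k$ and degree at least $2$. Those of $S$ have weight $2m$ and degree at least $3$.
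\end{lemma}

\begin{proof}
Write $\Pi=\Pi(u)$ and $\Theta=\mathrm{Id}-\Pi$. By \eqref{eq:weak},
\[
 Hu[\vp]=\int\langle\partial_Iu,\partial_I(\Theta\vp)\rangle=\sum_J\int\big\langle(\partial_{J^c}\Theta)\partial_Iu,\partial_J\vp\big\rangle .
\]
The terms with $1\le|J|\le m-1$ already have the required form.

Differentiating $\Theta\,\partial_{i_1}u=0$ a further $m-1$ times shows that $\Theta\,\partial_Iu$ is a sum of monomials of weight $m$ and degree at least $2$. These contain only derivatives of order at most $m-1$. So we can integrate by parts once in the term with $|J|=m$, and it becomes a contribution to $F_{m-1}$.

For $J=\emptyset$ put $\Omega^I=(\partial_I\Theta)\Pi-\Pi(\partial_I\Theta)$, which is antisymmetric. Then
\[
 S\coloneqq(\partial_I\Theta)\partial_Iu-\Omega^I\partial_Iu
 =(\mathrm{Id}+\Pi)(\partial_I\Theta)\,\Theta\partial_Iu+\Pi(\partial_I\Theta)\Pi\,\partial_Iu .
\]
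The first term has degree at least $3$ by the previous paragraph. So does the second, because $\Pi\,\partial_I(\Theta\Pi)=0$ gives $\Pi(\partial_I\Theta)\Pi=-\sum_{1\le|J|\le m-1}\Pi(\partial_J\Theta)(\partial_{J^c}\Pi)$.
\end{proof}

From \eqref{eq:structure} and \eqref{eq:kernels} we obtain the rough bound
\begin{equation}\label{eq:crude}
 |\partial^jV_s(z)|\lesssim s^{-j}\sum_{d=m+1}^{2m}s^d\fint_{Q_s^-(z)}\Lambda^d .
\end{equation}

We need an interpolation inequality in the spirit of \cite{MR03,Str06}. In our version the mean oscillation is taken in space-time, while only spatial derivatives appear.

\begin{lemma}\label{la:interp}
Let $v\in L^2\cap BMO(\R^{n+1})$ with $\nabla^mv\in L^2(\R^{n+1})$. Then for $1\le l\le m$
\[
 \int_{\R^{n+1}}|\nabla^lv|^{\frac{2m}l}\lesssim[v]_{BMO}^{\frac{2m}l-2}\int_{\R^{n+1}}|\nabla^mv|^2 .
\]
\end{lemma}

The proof is in Appendix~\ref{s:interp}.

For $0<\delta\le1$ we say that $u$ is \emph{$\delta$-small} in $U$ if
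\begin{equation}\label{eq:deltasmall}
 r^{-n}\int_{Q_r^-(z)}|\nabla^lu|^{\frac{2m}l}\le\delta^{\frac{2m}l}
 \qquad\text{for all }Q_r^-(z)\subset U\text{ and }1\le l\le m.
\end{equation}
This condition and the equation are invariant under translations and parabolic dilations. Up to a factor $2$, the same bounds then hold on all cylinders $Q_r(z)\subset U$.

\begin{lemma}\label{la:higher}
Let $u$ be a weak solution.
\begin{enumerate}
\item If $u$ is $1$-small and locally H\"older continuous in $U$, then $\Lambda\in L^\infty_{loc}(U)$.
\item If $\Lambda\le\Lambda_0$ in $Q_1^-$, then $u$ is smooth in $Q_1^-$ and $|\partial^ku|\le C(k,\Lambda_0,m,n,\cN)$ in $Q^-_{1/2}$.
\end{enumerate}
\end{lemma}

This is proved in Appendix~\ref{s:higher}.

\section{Proof of Theorem~\ref{th:main}}

The main task is to prove H\"older continuity. As in \cite{CWY99,HHW14} we show that a scale-invariant quantity decays. Ours controls the mean oscillation of $u$ and, in addition, its derivatives slightly below the energy exponent. With $q=2m-1$ let
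\[
 \kappa(z,r)=\sup_{0<s\le r}\frac rs\fint_{Q_r(z)}\omega(\cdot,s)
 +\sum_{l=1}^mr^l\Big(\fint_{Q_r(z)}|\nabla^lu|^{\frac ql}\Big)^{\frac lq},
\]
and for a cylinder $Q$ let
\[
 K(Q)=\sup\{\kappa(z,r)\colon Q_{2r}(z)\subset Q\}.
\]

\begin{proposition}\label{pr:decay}
There are $\delta_0,\tau\in(0,\frac12)$, depending only on $m,n,\cN$, such that every weak solution which is $\delta_0$-small in $Q_1$ satisfies
\[
 K(Q_\tau)\le\tfrac12K(Q_1)\le1 .
\]
\end{proposition}

Until this is proved, $u$ is a weak solution that is $\delta$-small in $\mathbf Q\coloneqq Q_1$, and $K\coloneqq K(\mathbf Q)$. We first check that
\begin{equation}\label{eq:Kdelta}
 K\lesssim\delta .
\end{equation}
Testing \eqref{eq:structure} bounds the variation in time of a smoothly weighted spatial mean of $u$ over $B_s(x)$. Together with Poincar\'e's inequality on slices this gives
\[
 \omega(z,s)\lesssim\fint_{Q_s(z)}\Big(s|\nabla u|+s^m|\nabla^mu|+\sum_{k=0}^{m-1}s^{2m-k}|F_k|\Big).
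\]
Average over a cylinder of radius $r\ge s$ and use Fubini's theorem, H\"older's inequality and \eqref{eq:deltasmall}. The result is $\lesssim\delta s/r$. The remaining terms of $\kappa$ are $\lesssim\delta$ by H\"older's inequality, and \eqref{eq:Kdelta} follows.

We take $\delta$ so small that $K\le1$. We may assume $K>0$, and we define
\[
 E=\sum_{l=1}^m\Big(\frac{|\nabla^lu|}K\Big)^{\frac1l}.
\]
A monomial of degree $\nu$ and weight $d$ is $\lesssim K^\nu E^d$. Hence
\begin{equation}\label{eq:pointwise}
 |\nabla^lu|\le KE^l,\qquad|\Omega|\lesssim KE^m,\qquad|F_k|\lesssim K^2E^{2m-k},\qquad|S|\lesssim K^3E^{2m}.
\end{equation}

\begin{lemma}\label{la:E}
If $Q_{20r}(z)\subset\mathbf Q$, then
\begin{gather}
 \omega(z,r)\lesssim K,\qquad\int_0^r\int_{Q_r(z)}\omega(\cdot,s)\ds\le K|Q_r|,\label{eq:packing}\\
 r^q\fint_{Q_r(z)}E^q\lesssim1,\qquad K^2r^{2m}\fint_{Q_r(z)}E^{2m}\lesssim\delta^2.\label{eq:Ebounds}
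\end{gather}
\end{lemma}

\begin{proof}
Since $Q_r(z)\subset Q_{2r}(z')$ for $z'\in Q_r(z)$, we have $\omega(z,r)\lesssim\kappa(z,2r)\le K$. This only requires $Q_{4r}(z)\subset\mathbf Q$. The second and third estimates follow directly from the definition of $K$.

For the last one, rescale so that $Q_r(z)$ becomes $Q_1$. Let $v=\eta\,(u-\fint_{Q_2}u)$, where $\eta\in C_c^\infty(Q_2)$ equals $1$ on $Q_1$. The mean oscillation of $u$ is $\lesssim K$ on every cylinder in $Q_4$. So the mean of $|u-\fint_{Q_2}u|$ on such a cylinder of radius $s$ is $\lesssim K(1+|\log s|)$, and therefore $[v]_{BMO}\lesssim K$. By \eqref{eq:deltasmall}, \eqref{eq:Kdelta} and the John--Nirenberg inequality, $\|\nabla^mv\|_{L^2}\lesssim\delta$. Lemma~\ref{la:interp} now gives $\int_{Q_1}|\nabla^lu|^{2m/l}\lesssim K^{2m/l-2}\delta^2$, which is the claim.
\end{proof}

We measure the size of $Hu$ at scale $r$ by
\[
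 \Phi(z,r)=\sup\big\{r^{-n}|Hu[\vp]|\colon\vp\in C_c^\infty(Q_r(z),\R^N),\ |\partial^k\vp|\le r^{-k}\text{ for }0\le k\le3m\big\}.
\]

\begin{proposition}\label{pr:flux}
If $Q_{50r}(z)\subset\mathbf Q$, then
\begin{equation}\label{eq:flux}
 \Phi(z,r)\lesssim K^3r^{2m}\fint_{Q_{2r}(z)}E^{2m}+K^2\sum_{d=m+1}^{2m-1}r^d\fint_{Q_{2r}(z)}E^d .
\end{equation}
\end{proposition}

With $K^2$ in place of $K^3$ this would be immediate from \eqref{eq:pointwise}. The additional factor $K$ is what we gain from antisymmetry. By \eqref{eq:Ebounds} it makes the first term $\lesssim\delta^2K$.

The statement is scale-invariant. For its proof, including Lemma~\ref{la:gauge}, we therefore assume $z=0$ and $r=1$, so that $\mathbf Q$ now denotes a cylinder containing $Q_{50}$.

We begin by constructing the gauge. Write $\check f(z)=f(-z)$ and $\widetilde\Omega=\mathbf 1_{Q_2}\Omega$. For $0<s\le1$ set
\[
 \Omega_s=\check\rho_s*\widetilde\Omega,\qquad A_s=\check\gamma_s*\widetilde\Omega,\qquad a_s=(-1)^m\partial_IA_s^I .
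\]
These are smooth and antisymmetric, and by \eqref{eq:kernels}
\begin{equation}\label{eq:Omegadot}
 s\partial_s\Omega_s=-H^*A_s .
\end{equation}
At each point of space-time we define $P_s$ by
\begin{equation}\label{eq:ODE}
 s\partial_sP_s=a_sP_s,\qquad P_1=\mathrm{Id}.
\end{equation}
Then $P_s$ is smooth for $s>0$ and takes values in $SO(N)$.

To estimate $P_s$, let $Z=(-1)^m\nabla^m\partial_I(\check\Gamma*\widetilde\Omega^I)$ and
\[
 e_s(z)=\sup_{\sigma\ge s}\Big(\frac1K\fint_{Q_\sigma(z)}\big(|\widetilde\Omega|+|Z|\big)\Big)^{\frac1m},\qquad
 \theta_s=\min\{1,se_s\},\qquad G=\mathbf 1_{Q_2}E+\sup_{s>0}e_s .
\]
By (F3), the maximal theorem in $L^{d/m}$ and \eqref{eq:pointwise},
\begin{equation}\label{eq:G}
 \int_{\R^{n+1}}G^d\lesssim\int_{Q_2}E^d\qquad\text{for }m+1\le d\le2m .
\end{equation}
For $z\in Q_1$ the mean of $|\widetilde\Omega|$ over $Q_s(z)$ is at most $Ke_s(z)^m$. By \eqref{eq:pointwise} and \eqref{eq:Ebounds} it is also $\lesssim Ks^{-m}$. So on $Q_1$
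\begin{equation}\label{eq:A}
 |\Omega_s|\lesssim Ks^{-m}\theta_s^m,\qquad|\partial^kA_s|\lesssim Ks^{m-k}\theta_s^m,\qquad|\partial^ka_s|\lesssim Ks^{-k}\theta_s^m .
\end{equation}

\begin{lemma}\label{la:gauge}
For $k\ge1$ and $0<s\le1$ we have $|\partial^kP_s|\lesssim Ks^{-k}\theta_s^{\min\{k,m\}}$ on $Q_1$.
\end{lemma}

\begin{proof}
Fix $z\in Q_1$ and $s$, and let $\vartheta(\sigma)=\min\{1,\sigma e_s(z)\}$. Then $\theta_\sigma(z)\le\vartheta(\sigma)$ for $\sigma\ge s$. A direct computation gives
\begin{equation}\label{eq:elementary}
 \int_s^\infty\sigma^{-k}\vartheta(\sigma)^b\dsig\lesssim s^{-k}\theta_s(z)^{\min\{k,b\}}\qquad\text{for }b>0,\ b\ne k .
\end{equation}
Because $a_\sigma$ is antisymmetric, a solution of $\sigma\partial_\sigma X=a_\sigma X+f_\sigma$ with $X_1=0$ satisfies
\begin{equation}\label{eq:Duhamel}
 |X_s|\le\int_s^1|f_\sigma|\dsig .
\end{equation}

We argue by induction on $k$. By \eqref{eq:ODE}, $X=\partial^kP$ solves such an equation with $f=(\partial^ka)P+g$. Here $g$ is a sum of products $\partial^ia\,\partial^{k-i}P$ with $0<i<k$. By \eqref{eq:A} and the induction hypothesis,
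\[
 |g_\sigma|\lesssim K^2\sigma^{-k}\vartheta(\sigma)^{m+1},\qquad|f_\sigma|\lesssim K\sigma^{-k}\vartheta(\sigma)^m .
\]
If $k\ne m$, the claim follows from \eqref{eq:Duhamel} and \eqref{eq:elementary}.

If $k=m$, the derivative is purely spatial. Let
\[
 Y_\sigma=-\int_\sigma^1\nabla^ma_{\sigma'}\,\frac{\mathrm d\sigma'}{\sigma'}=(\check\rho_1-\check\rho_\sigma)*Z .
\]
The second expression comes from $\int_\sigma^1\gamma_{\sigma'}\frac{\mathrm d\sigma'}{\sigma'}=(\chi_1-\chi_\sigma)\Gamma=\Gamma*(\rho_\sigma-\rho_1)$. The first expression gives $|Y_\sigma|\lesssim K\sigma^{-m}$ and the second gives $|Y_\sigma|\lesssim Ke_\sigma^m$. Thus $|Y_\sigma|\lesssim K\sigma^{-m}\theta_\sigma^m$. The difference $X=\nabla^mP-YP$ vanishes at $\sigma=1$ and solves
\[
 \sigma\partial_\sigma X=aX+(aY-Ya)P+g .
\]
The last two terms are $\lesssim K^2\sigma^{-m}\vartheta(\sigma)^{m+1}$. Hence $|X_s|\lesssim K^2s^{-m}\theta_s^m$ by \eqref{eq:Duhamel} and \eqref{eq:elementary}, and the claim follows.
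\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:flux}]
Put
\[
 W=K^3G^{2m}+K^2\sum_{d=m+1}^{2m-1}G^d .
\]
By \eqref{eq:G} it suffices to show $|Hu[\vp]|\lesssim\int W$ for every $\vp$ in the definition of $\Phi(0,1)$.

Let $\psi_s=P_s\vp$. Then $|\psi_s|\le1$. Recall that $\theta_s\le\min\{1,sG\}$. Lemma~\ref{la:gauge} and Leibniz' rule give, for $k\le3m$,
\begin{equation}\label{eq:psi}
 |\partial^k\psi_s|\lesssim s^{-k},\qquad
 |\partial^k\psi_s|\lesssim s^{h-k}(1+KG^h)\quad\text{if }1\le h\le\min\{k,m\}.
\end{equation}
For the second bound, note that $|\partial^iP_s|\lesssim Ks^{h-k}G^h$ if $h\le i\le k$, and $|\partial^iP_s|\lesssim KG^i\le1+KG^h$ if $1\le i<h$.

We follow the quantity
\[
 L(s)=Hu[\psi_s]-\sum_{J\ne\emptyset}\int\big\langle\Omega_s^I\partial_Ju,\partial_{J^c}\psi_s\big\rangle
\]
from $s=1$ to $s=0$. Below, $j=|J|$, so that $|\partial_Ju|\le KG^j$ on $Q_1$ for $J\neq\emptyset$.

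\step{1} \emph{The endpoints.} At $s=1$ we have $\psi_1=\vp$. By \eqref{eq:A} the integrands in $L(1)$ are $\lesssim K^2\min\{1,G\}^mG^j\lesssim W$. Thus
\begin{equation}\label{eq:top}
 |Hu[\vp]-L(1)|\lesssim\int W .
\end{equation}
For small $s$ we insert \eqref{eq:structure}:
\[
\begin{split}
 L(s)={}&\int\big\langle(\Omega^I-\Omega_s^I)\partial_Iu,\psi_s\big\rangle+\int\langle S,\psi_s\rangle+\sum_{k=1}^{m-1}\int\langle F_k,\nabla^k\psi_s\rangle\\
 &-\sum_{1\le|J|<m}\int\big\langle\Omega_s^I\partial_Ju,\partial_{J^c}\psi_s\big\rangle .
\end{split}
\]
The first integral tends to zero, because $\Omega_s\to\Omega$ in $L^2(Q_1)$ and $|\psi_s|\le1$. By \eqref{eq:pointwise}, \eqref{eq:A} and \eqref{eq:psi}, the other integrands are bounded by multiples of
\[
 K^3G^{2m},\qquad K^2G^{2m-k}(1+KG^k),\qquad K^2G^{m+j}(1+KG^{m-j}).
\]
Each of these is $\lesssim W$. Hence
\begin{equation}\label{eq:bottom}
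 \limsup_{s\to0}|L(s)|\lesssim\int W .
\end{equation}

\step{2} \emph{The derivative of $L$.} By \eqref{eq:Omegadot}, \eqref{eq:ODE} and the antisymmetry of $H^*A_s^I$,
\[
 sL'(s)=Hu[a_s\psi_s]-\sum_{J\ne\emptyset}\int\big\langle\partial_Ju,(H^*A_s^I)\partial_{J^c}\psi_s\big\rangle
 -\sum_{J\ne\emptyset}\int\big\langle\Omega_s^I\partial_Ju,\partial_{J^c}(a_s\psi_s)\big\rangle .
\]
The transposed Leibniz rule reads
\[
 a_s\psi_s=(-1)^m(\partial_IA_s^I)\psi_s=\sum_J(-1)^{|J|}\partial_J\big(A_s^I\partial_{J^c}\psi_s\big).
\]
We insert this into the first term and move $\partial_J$ onto $u$. This gives $sL'(s)=T_1(s)+T_2(s)+T_3(s)$ with
\begin{align*}
 T_1(s)&=\sum_{J\ne\emptyset}\int\big\langle\partial_Ju,\ H^*(A_s^I\partial_{J^c}\psi_s)-(H^*A_s^I)\partial_{J^c}\psi_s\big\rangle,\\
 T_2(s)&=-\sum_{J\ne\emptyset}\int\big\langle\Omega_s^I\partial_Ju,\partial_{J^c}(a_s\psi_s)\big\rangle,\\
 T_3(s)&=Hu[A_s^I\partial_I\psi_s].
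\end{align*}
In view of \eqref{eq:top} and \eqref{eq:bottom}, it remains to prove $\int_0^1|T_i(s)|\frac{\mathrm ds}s\lesssim\int W$ for $i=1,2,3$.

\step{3} \emph{The terms $T_1$ and $T_2$.} The commutator in $T_1$ is a sum of products $\partial^{2m-i}A_s\,\partial^{m-j+i}\psi_s$ with $1\le i\le2m$. By \eqref{eq:A}, and \eqref{eq:psi} with $h=m-j+1$, each of them is
\[
 \lesssim Ks^{1-m}\theta_s^m(1+KG^{m-j+1}).
\]
Since $m\ge2$,
\[
 \int_0^1s^{1-m}\min\{1,sG\}^m\ds\lesssim\min\{G^m,G^{m-1}\}.
\]
After integration in $s$, the integrand of $T_1$ is therefore
\[
 \lesssim K^2G^j\min\{G^m,G^{m-1}\}(1+KG^{m-j+1})\lesssim W .
\]
By \eqref{eq:A} and the first bound in \eqref{eq:psi}, the integrand of $T_2$ is $\lesssim K^3G^js^{j-2m}\theta_s^{2m}$. As $1\le j\le m$, its integral with respect to $\frac{\mathrm ds}s$ is $\lesssim K^3G^{2m}\le W$.

\step{4} \emph{The term $T_3$.} Write $A_s^I\partial_I\psi_s=\widetilde w_s+w_s$, where
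\[
 \widetilde w_s=A_s^IP_s\partial_I\vp,\qquad w_s=\sum_{J\ne\emptyset}A_s^I(\partial_JP_s)\partial_{J^c}\vp .
\]
For $k\le m-1$ we have $|\nabla^k\widetilde w_s|\lesssim Ks^{m-k}\le Ks$. So \eqref{eq:structure} and \eqref{eq:pointwise} give $|Hu[\widetilde w_s]|\lesssim s\int W$, which is enough.

For $w_s$, \eqref{eq:A} and Lemma~\ref{la:gauge} give
\[
 s^k|\partial^kw_s|\lesssim K^2s^m\theta_s^m\sum_{j=1}^ms^{-j}\theta_s^j\le K^2s^{2m}\sum_{d=m+1}^{2m}e_s^d,\qquad0\le k\le2m .
\]
We decompose $w_s=\int_{Q_2}\rho_s(\cdot-z)\,w_s\,\mathrm dz$. Each piece is supported in $Q_s(z)$, so we may subtract from $u$ its mean over $Q_s(z)$ when we apply $Hu$ to it. Moreover, $e_s(z')\lesssim e_s(z)$ whenever $z'\in Q_s(z)$. Therefore
\[
 |Hu[w_s]|\lesssim K^2\sum_{d=m+1}^{2m}\int_{Q_2}\omega(z,s)\,e_s(z)^d\,\mathrm dz .
\]
By \eqref{eq:packing}, the measure $\omega(z,s)\,\mathrm dz\frac{\mathrm ds}s$ on $Q_2\times(0,1)$ satisfies the hypothesis of (F2) with $c_0\lesssim K$. Also $e_s(z)\lesssim\inf_{Q_s(z)}G$. We conclude that
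\[
 \int_0^1|Hu[w_s]|\ds\lesssim K^3\sum_{d=m+1}^{2m}\int G^d\le\int W .\qedhere
\]
\end{proof}

We return to the normalization $\mathbf Q=Q_1$.

\begin{proof}[Proof of Proposition~\ref{pr:decay}]
Let $R=10^{-3}$, $\tau\le R$ and $Q_{2r}(z_1)\subset Q_\tau$. Lemma~\ref{la:E} and Proposition~\ref{pr:flux} apply to all the cylinders that occur below.

Put $p=q+\frac12=2m-\frac12$. For $z\in Q_R$ and $s\le2R$ let
\[
 \xi_s(z)=\frac{K^2}{\delta^2}\,s^{2m}\fint_{Q_{2s}(z)}E^{2m}+\frac K\delta\,s^p\fint_{Q_{2s}(z)}E^p .
\]
By \eqref{eq:Ebounds} and the Cauchy--Schwarz inequality, the mean of $E^p$ over a cylinder of radius $s$ is $\lesssim s^{-p}\delta/K$. Using this, \eqref{eq:Ebounds} and Fubini's theorem, we get
\[
 \xi_s\lesssim1,\qquad\fint_{Q_{2r}(z_1)}\xi_s\lesssim\min\{1,s/r\}^p .
\]
The first term on the right of \eqref{eq:flux}, at scale $s$, is at most $\delta^2K\xi_s$. For $m+1\le d\le2m-1$, H\"older's inequality and \eqref{eq:Kdelta} give
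\[
 K^2s^d\fint_{Q_{2s}(z)}E^d\le K^2\Big(\frac\delta K\xi_s\Big)^{\frac dp}\lesssim\delta K\xi_s^{d/p}.
\]
Since $1>\frac dp\ge\frac{m+1}p\ge\frac mq$, we obtain $\Phi(\cdot,s)\lesssim\delta K\xi_s^{m/q}$. Consequently, for $1\le l\le m$ and $s\le2R$,
\begin{equation}\label{eq:Phi}
 \Big(\fint_{Q_{2r}(z_1)}\Phi(\cdot,s)^{\frac ql}\Big)^{\frac lq}\lesssim\delta K\min\{1,s/r\}^{\frac{lp}q}.
\end{equation}

Now we use \eqref{eq:rep}. By \eqref{eq:kernels}, \eqref{eq:packing} and the definition of $\Phi$, for $z\in Q_R$ and $s\le R$,
\[
 |\partial^k(\rho_R*u)(z)|\lesssim K\quad(k\ge1),\qquad\sup_{Q_s(z)}|\partial^kV_s|\lesssim s^{-k}\Phi(z,2s)\quad(k\ge0).
\]
Since $p>q$, Minkowski's inequality and \eqref{eq:Phi} yield
\[
 r^l\Big(\fint_{Q_r(z_1)}|\nabla^lu|^{\frac ql}\Big)^{\frac lq}
 \lesssim rK+\delta K\int_0^R\Big(\frac rs\Big)^l\min\{1,s/r\}^{\frac{lp}q}\ds\lesssim(r+\delta)K .
\]
Next let $s\le r$ and $z\in Q_r(z_1)$. The mean oscillation of $V_\sigma$ on $Q_s(z)$ is $\lesssim\fint_{Q_s(z)}\Phi(\cdot,2\sigma)$ if $\sigma\le s$. It is $\lesssim\frac s\sigma\Phi(z,2\sigma)$ if $\sigma>s$. We average in $z$ and use \eqref{eq:Phi} with $l=m\ge2$:
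\[
 \fint_{Q_r(z_1)}\omega(\cdot,s)\lesssim sK+\delta K\int_0^R\frac s\sigma\min\{1,\sigma/r\}^m\dsig\lesssim\frac sr(r+\delta)K .
\]
Altogether $\kappa(z_1,r)\lesssim(r+\delta)K$, and so $K(Q_\tau)\le C(\tau+\delta)K$. Together with \eqref{eq:Kdelta} this proves the proposition for small $\tau$ and $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $z_0=0$ and $R=1$. Let $\delta\le\delta_0$ be a constant depending only on $m,n,\cN$, to be fixed in Step 3.

\step{1} \emph{Smallness of the lower order derivatives.} Let $0<\lambda<1$ and $Q^-_{r/\lambda}(z)\subset Q_1^-$ with $z=(x,t)$. At each time, let $\pi$ be the $L^2(B_{r/\lambda}(x))$-projection of $u$ onto the polynomials of degree less than $m$. Since $u$ is bounded, $|\nabla^l\pi|\lesssim(\lambda/r)^l$ on this ball for all $l\ge0$. We apply \eqref{eq:GN} and Poincar\'e's inequality to $u-\pi$ and integrate in time:
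\[
 r^{-n}\int_{Q_r^-(z)}|\nabla^lu|^{\frac{2m}l}\lesssim\lambda^{2m}+r^{-n}\int_{Q^-_{r/\lambda}(z)}|\nabla^mu|^2\le\lambda^{2m}+\lambda^{-n}\eps^2 .
\]
Choose first $\lambda$ and then $\eps_0$ small in terms of $\delta$, and put $r_0=\lambda/16$. Then $u$ is $\delta$-small in $Q^-_{r_0}(z)$ for every $z\in Q^-_{3/4}$.

\step{2} \emph{Smoothness.} Iterating Proposition~\ref{pr:decay} around each point of such a cylinder gives $K(Q_r(z'))\le Cr^\alpha$ for some $\alpha\in(0,1)$, locally uniformly in $z'$. Hence $\omega(z',r)\le Cr^\alpha$, and $u$ is locally H\"older continuous by Campanato's theorem. By Lemma~\ref{la:higher}, $u$ is smooth in $Q_{r_0}^-(z)$. Since \eqref{eq:small} passes to subcylinders, $u$ is smooth in all of $Q_1^-$.

\step{3} \emph{Estimates up to the final time.} We use Schoen's point selection argument \cite{Sch84}. Rescale $Q^-_{r_0}(z)$ to $Q_1^-$. For small $\sigma>0$ let
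\[
 h(x,t)=1-\sigma-\max\{|x|,|t|^{1/2m}\},
\]
and let $z_1$ maximize $h\Lambda$ on the compact set $\{h\ge0,\ t\le-\sigma\}$.

Suppose that $h(z_1)\Lambda(z_1)\ge1$, and put $r=1/(2\Lambda(z_1))\le h(z_1)/2$. On $Q_r^-(z_1)$ we have $h\ge h(z_1)/2$, and hence $\Lambda\le1/r$. Rescaling once more, we obtain a $\delta$-small solution in $Q_1^-$ with $\Lambda\le1$ and $\Lambda(0)=\frac12$. By Lemma~\ref{la:higher}(2), its derivatives are uniformly Lipschitz in $Q^-_{1/2}$. So $\int_{Q_1^-}\Lambda^{2m}\ge c(m,n,\cN)>0$, which contradicts \eqref{eq:deltasmall} if $\delta$ is small.

Thus $h\Lambda\le1$. Letting $\sigma\to0$ and undoing the scaling, we find $\Lambda\le2/r_0$ in $Q^-_{3/4}$. Lemma~\ref{la:higher}(2) now gives the first estimate in \eqref{eq:estimates}. The second follows by applying the inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|f\|_{W^{n+2,2}}$ on $Q^-_{1/2}\subset\R^{n+1}$ to $f=\nabla^mu$.
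\end{proof}

\section{Uniqueness --- Proof of Theorem~\ref{th:unique}}

We follow the strategy of \cite{HW16,HHW14}, which combines interior derivative estimates with Hardy's inequality. Let $d(x)=\operatorname{dist}(x,\partial D)$, with $d=\infty$ on the torus. In this section constants may also depend on $D$. We use Hardy's inequality in the form
\begin{equation}\label{eq:Hardy}
 \sum_{l=0}^{m-1}\int_Dd^{2l-2m}|\nabla^lw|^2\lesssim\int_D|\nabla^mw|^2,\qquad w\in W_0^{m,2}(D).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Let $\eps_1\le\min\{1,\eps_0\}$ and $\lambda=\eps_1^{1/2m}$. Choose $r_D>0$ so that $D$ satisfies the interior ball condition with radius $r_D$. Decreasing $R$, we may assume $R\le\lambda r_D$. Put
\[
 \ell(x,t)=\min\{d(x),t^{1/2m},R\}.
\]

\step{1} We claim that each $u=u_i$ is smooth in $D\times(0,T)$ and that
\begin{equation}\label{eq:grad}
 |\nabla^lu|\lesssim(\lambda/\ell)^l,\qquad1\le l\le m .
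\end{equation}
Smoothness and the case $l=m$ follow from Theorem~\ref{th:main}, since $\sqrt{\eps_1}=\lambda^m$.

Fix $(x,t)$ and write $\ell=\ell(x,t)$ and $r=\ell/\lambda\le r_D$. There is a ball of radius $r$ in $D$ that contains $B_\ell(x)$. Indeed, if $d(x)\ge r$ we take $B_r(x)$, and otherwise we take the interior ball touching $\partial D$ at a point nearest to $x$. Let $B$ be the concentric ball of radius $r-\ell/2$. It contains $x$, and $d\ge\ell/2$ on $B$. So $|\nabla^mu(\cdot,t)|\lesssim r^{-m}$ on $B$, and interpolation gives
\[
 |\nabla^lu(x,t)|\lesssim r^{-l}\sup_B|u|+r^{m-l}\sup_B|\nabla^mu|\lesssim r^{-l}.
\]
This is \eqref{eq:grad}.

\step{2} We claim that
\begin{equation}\label{eq:rate}
 \|u_i(t)-u_0\|_{L^2(D)}^2\le C_it,
\end{equation}
with a constant depending on $u_i$.

By \eqref{eq:grad} we have $|F_k|\lesssim\Lambda^m\ell^{k-m}$, and $\Lambda^m\in L^2(D\times(0,T))$ by the Gagliardo--Nirenberg inequality on $D$. So \eqref{eq:structure} and \eqref{eq:Hardy} show that $\partial_tu_i\in L^2(t_0,T;W^{-m,2}(D))$ for every $t_0>0$. At positive times we may therefore test \eqref{eq:structure} with $u_i-u_0$ and with $u_1-u_2$.

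Testing with the bounded function $u_i-u_0$ and using H\"older's and the Gagliardo--Nirenberg inequality, we obtain
\[
 \frac{\mathrm d}{\mathrm dt}\|u_i-u_0\|_{L^2}^2\lesssim1+\|u_i(t)\|_{W^{m,2}}^2+\|u_0\|_{W^{m,2}}^2 .
\]
This proves \eqref{eq:rate} if $u_i\in L^\infty(0,T;W^{m,2})$. If $\partial_tu_i\in L^2$, then \eqref{eq:rate} follows from the Cauchy--Schwarz inequality in time.

\step{3} Let $w=u_1-u_2$ and $y(t)=\|w(t)\|_{L^2}^2$. By \eqref{eq:grad},
\[
 |F_k(u_1)-F_k(u_2)|\lesssim\sum_{l=0}^m(\lambda/\ell)^{2m-k-l}|\nabla^lw| .
\]
All the exponents are at least $1$, because $k\le m-1$. Hence
\[
 \tfrac12y'+\|\nabla^mw\|_{L^2}^2\lesssim\lambda\sum_{l=0}^m\int_D\ell^{2l-2m}|\nabla^lw|^2
 \lesssim\lambda\Big(\|\nabla^mw\|_{L^2}^2+\big(t^{-1}+R^{-2m}\big)y\Big).
\]
In the last step we used \eqref{eq:Hardy}, and the inequality $b^{2m-2l}\|\nabla^lw\|_{L^2}^2\le\|\nabla^mw\|_{L^2}^2+b^{2m}\|w\|_{L^2}^2$ with $b=t^{-1/2m}$ and $b=1/R$.

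The constants do not depend on $\lambda$ or $R$. So for $\eps_1$ small enough,
\[
 y'\le\Big(\frac1{2t}+R^{-2m}\Big)y .
\]
Thus $t^{-1/2}\exp(-tR^{-2m})\,y(t)$ is non-increasing. By \eqref{eq:rate} it tends to zero as $t\downarrow0$. Therefore $y\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:critical}]
Let $\eps_2=\eps_1^2/6$, and let $u_1,u_2$ be two such solutions. Let $t_0$ be the supremum of the times up to which they agree, and suppose $t_0<T$. By weak continuity $u_1(t_0)=u_2(t_0)=:v$, and both solutions have data $v$ at time $t_0$. Weak convergence and the hypothesis give
\[
 \limsup_{t\downarrow t_0}\|\nabla^m(u_i(t)-v)\|_{L^2}^2\le\eps_2 .
\]
Choose a small $R$ such that $\int_{B_R(x)\cap D}|\nabla^mv|^2\le\eps_2$ for all $x$. Then $\int_{B_R(x)\cap D}|\nabla^mu_i(t)|^2\le6\eps_2$ for all $x$ and all $t$ in some interval $(t_0,t_1)$. Since $n=2m$, this implies hypothesis (1) of Theorem~\ref{th:unique} on $D\times(t_0,t_1)$. So $u_1=u_2$ up to time $t_1$, contradicting the choice of $t_0$.
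\end{proof}

\appendix

\section{An interpolation inequality}\label{s:interp}

\begin{proof}[Proof of Lemma~\ref{la:interp}]
We may assume $l<m$ and, by homogeneity, $[v]_{BMO}=1$. Let $v=\sum_{j\in\mathbb Z}v_j$ be a Littlewood--Paley decomposition in the variable $x$ alone. Put
\[
 g_j=2^{-jl}\nabla^lv_j,\qquad c_j=2^{2mj}\|g_j\|_{L^2}^2 .
\]
By Plancherel's theorem, $\sum_jc_j\lesssim\|\nabla^mv\|_{L^2}^2$. Each $g_j$ is a convolution of $v$ in $x$ with a kernel whose $L^1$-norm does not depend on $j$. Hence $[g_j]_{BMO}\lesssim1$, and (F1) gives
\begin{equation}\label{eq:gj}
 \|g_j\|_{L^b}^b\lesssim2^{-2mj}c_j,\qquad2\le b<\infty .
\end{equation}

Let $C_0=\sum_{i\in\mathbb Z}2^{-|i|/2}$ and $k\in\mathbb Z$. At almost every point where $|\nabla^lv|>C_02^{kl}$ there is a $j$ with $|g_j|>2^{(k-j)l-|j-k|/2}$. We apply Chebyshev's inequality and \eqref{eq:gj}, with $b=2$ if $j\ge k$ and with $b=4m+2$ if $j<k$. Since $1\le l\le m-1$, this gives
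\[
 2^{2mk}\big|\{|\nabla^lv|>C_02^{kl}\}\big|\lesssim\sum_j2^{-|j-k|}c_j .
\]
Summing over $k$ proves the lemma.
\end{proof}

\section{Higher regularity}\label{s:higher}

\begin{proof}[Proof of Lemma~\ref{la:higher}(1)]
We work on relatively compact subsets of $U$ and with small radii. Constants may depend on $u$ and on these subsets. Let $\alpha$ be the H\"older exponent of $u$.

\step{1} We claim that for some $\beta>0$
\begin{equation}\label{eq:Morrey}
 r^{2m}\fint_{Q_r(z)}\Lambda^{2m}\le Cr^{2m\beta}.
\end{equation}
Let $v=u-u(z)$, so that $|v|\le Cr^\alpha$ on $Q_{2r}(z)$. By \eqref{eq:GN} and \eqref{eq:deltasmall}, for $1\le l<m$,
\begin{equation}\label{eq:lowdecay}
 r^l\Big(\fint_{Q_{2r}(z)}|\nabla^lv|^{\frac{2m}l}\Big)^{\frac l{2m}}\le Cr^{\alpha(1-l/m)}\le Cr^{\alpha/m}.
\end{equation}
Let $\eta\ge0$ be a standard cut-off function for $Q_r(z)\subset Q_{2r}(z)$. We test \eqref{eq:structure} with $\zeta*(\eta\,(\zeta*v))$, where $\zeta$ is an even space-time mollifier, and let $\zeta$ tend to the Dirac mass. Since $v$ is continuous and $\nabla^lv\in L^{2m/l}$, we can pass to the limit:
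\[
 \int\eta|\nabla^mu|^2=\frac12\int\partial_t\eta\,|v|^2-\int\big\langle\nabla^mu,\nabla^m(\eta v)-\eta\nabla^mv\big\rangle+\sum_{k=0}^{m-1}\int\langle F_k,\nabla^k(\eta v)\rangle .
\]
Every term on the right contains a factor $\nabla^lv$ with $0\le l<m$. By H\"older's inequality, \eqref{eq:deltasmall} and \eqref{eq:lowdecay}, the right-hand side is at most $Cr^{n+\alpha/m}$. Together with \eqref{eq:lowdecay} this proves \eqref{eq:Morrey}. Decreasing $\beta$, we assume $(m+1)\beta<1$.

\step{2} We use Hedberg's splitting argument \cite{H72}. Let $U''\Subset U'\Subset U$ and $\Lambda_*=\big(M(\mathbf 1_{U'}\Lambda^{2m})\big)^{1/2m}$. By \eqref{eq:rep}, \eqref{eq:crude} and \eqref{eq:Morrey}, almost everywhere in $U''$ and for $1\le l\le m$,
\[
 |\nabla^lu|\le C+C\int_0^\infty s^{-l}\min\{s^\beta,s\Lambda_*\}^{m+1}\ds\le C+C\Lambda_*^{\frac{l-(m+1)\beta}{1-\beta}} .
\]
Hence
\[
 \Lambda\le C(1+\Lambda_*)^\mu\quad\text{in }U'',\qquad\mu=\frac{1-\frac{m+1}m\beta}{1-\beta}\in(0,1).
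\]
If $\Lambda\in L^b_{loc}$ for some $b\ge2m$, then $\Lambda_*\in L^{b'}_{loc}$ for all $b'<b$ by the maximal theorem. So $\Lambda\in L_{loc}^{b'/\mu}$. Starting from $b=2m$ and iterating, we find $\Lambda\in L^b_{loc}$ for every finite $b$.

Now \eqref{eq:crude} and H\"older's inequality give $|\nabla^lV_s|\le Cs^{m+\frac12-l}$. By \eqref{eq:rep}, $\Lambda$ is locally bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la:higher}(2)]
The kernels in \eqref{eq:rep} only see the past. So all the estimates below hold on cylinders $Q_r^-$ with $r<1$, uniformly up to $t=0$.

By \eqref{eq:crude} we have $|\partial^jV_s|\le Cs^{m+1-j}$ for all $j$. It follows from \eqref{eq:rep} that $u,\nabla u,\dots,\nabla^mu$ are bounded in $C^{1/2}$.

Suppose that the spatial derivatives of $u$ up to order $m+i$ are bounded in $C^{1/2}$. Then so is $\nabla^iF_k$. For $j\ge1$ the kernel $\partial^j\nabla^k\gamma_s$ has integral zero and $L^1$-norm $\lesssim s^{2m-k-j}$. Since $k\le m-1$, \eqref{eq:structure} gives
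\[
 |\partial^j\nabla^iV_s|\le Cs^{m+\frac32-j},\qquad j\ge1 .
\]
By \eqref{eq:rep}, $\nabla^{m+i+1}u$ is bounded in $C^{1/2}$ on a slightly smaller cylinder. By induction all spatial derivatives are bounded. The time derivatives are then bounded by the equation.
\end{proof}

\end{document}
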